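# Exact diffusion coefficient power laws for partial swap on the Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** When only a fraction $\phi_s$ of the particles in a glass can initiate swaps, simulated diffusion coefficients follow powers of $\phi_s$ that change with temperature. We prove such laws for the distinguishable-particle lattice model on the Bethe lattice, keeping its energy function and swap rates. Up to constant factors, regular particles and swap-initiators have diffusion coefficients $\phi_s^{\alpha}$ and $\phi_s^{\alpha-1}$. The exponent is exactly 1 above an explicit temperature $T_1\simeq0.157$, exactly 2 in an interval below $T_1$, and exactly 3 at low temperature. It never exceeds 3. Facilitation by pairs and triplets thus follows rigorously from bounded pair interactions.

---

Swap Monte Carlo equilibrates polydisperse liquids much faster than physical dynamics, at identical thermodynamics [1]. It has therefore become a test of the kinetic view of glassy slowdown [2]. Gopinath *et al.* [3] refined this test by letting only a fraction $\phi_s$ of the particles, the swap-initiators, start local swaps. For regular particles and initiators respectively, they measured

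$$D_r\sim\phi_s^{\alpha},\qquad D_s\sim\phi_s^{\alpha-1},\tag{1}$$

with $\alpha$ rising from 1 to above 2 on cooling. They found this in soft disks and in the distinguishable-particle lattice model (DPLM), and attributed it to mobile groups of initiators.

Similar laws appear in simulations of the DPLM with voids [4,5]. A configuration-tree theory accounts for them using fitted parameters and an approximation that declares each move either possible or impossible [6]. It predicts ever larger mobile groups on cooling, as do simulations of a walk with random kinetic constraints [7]. Rigorous low-density results exist for models in which the facilitation rule is imposed [8,9], and for exclusion without interactions on trees [10]. We know of no proof of Eq. (1) with $\alpha>1$ for a model in which facilitation arises from the energy function.

In this work, we give such a proof for the DPLM on the Bethe lattice, a setting proposed for exact study in Ref. [4]. The result concerns the interacting system at positive initiator density and infinite time.

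**Partial swap on the Bethe lattice:** Each site of the infinite tree with coordination number 4 holds one particle. As in Ref. [3], the energy $E$ is the sum of interactions $V_{kl}$ over neighboring particles $k,l$, and the a priori law of each $V_{kl}$ is uniform on $[0,1]$. Each particle is an initiator with probability $\phi_s$, independently. Two neighbors, at least one of them an initiator, swap at rate $\min(1,e^{-\beta\Delta E})$, where $\beta=1/T$.

We use the equilibrium state $\mu$ of the DPLM [4], in which all interactions are independent. Those between current neighbors have density $e^{-\beta V}/\mathcal N(\beta)$, with $\mathcal N(\beta)=\int_0^1e^{-\beta V}dV$. All others are uniform.

If every lattice bond is assigned an independent random unit vector in the plane, the mean squared displacement equals the mean lattice distance $d$ between a particle's initial and final sites. We accordingly define $D_r$ and $D_s$ as $\lim_{t\to\infty}\langle d\rangle/4t$ for the two species.

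**Results:** Let

$$\rho=\frac{\mathcal N(\beta/2)^2}{\mathcal N(\beta)}=4T\tanh\frac1{4T},\qquad\lambda_1=3\rho^2 .\tag{2}$$

The number $\lambda_1$ increases with $T$ and equals 1 at $T_1\simeq0.157$. Its counterpart $\lambda_2$ for a pair of initiators is defined in the supplementary information (SI). It obeys $\lambda_1<\lambda_2\le18\rho^2$.

**Theorem.** *There are temperatures $0<T_3\le T_2<T_1$ such that, for all $0<\phi_s\le1/2$,*

$$c\,\phi_s^{\alpha}\le D_r\le C\phi_s^{\alpha},\qquad c\,\phi_s^{\alpha-1}\le D_s\le C\phi_s^{\alpha-1},\tag{3}$$

*where $c,C>0$ depend only on $T$, and*

$$\alpha=\begin{cases}1,&T>T_1,\\2,&T_2<T<T_1,\\3,&0<T<T_3 .\end{cases}$$

*More generally, $\alpha=2$ whenever $\lambda_1<1<\lambda_2$. The lower bounds hold with $\alpha=3$ at every $T>0$, and the upper bounds hold with $\alpha=2$ at every $T<T_1$.*

The proof is in the SI. We first explain the mechanism.

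A moving initiator leaves a string of displaced particles, with two new bonds per step. Each new bond multiplies the mean square root of the Boltzmann ratio by $\rho$, and each step can be taken in three directions. For $\lambda_1<1$ the initiator is caged by its own string. This square-root criterion is the reversible case of the Lyons–Pemantle criterion for one walker on a tree [11].

Two initiators can also permute the three particles around each site they pass. They can thus lower the cost of their string, so that $\lambda_2>\lambda_1$. However, they cannot carry any particle away from its site, and at low $T$ they too are caged.

Three initiators can perform any finite permutation. In particular, they can change places with three distant particles and restore everything in between. The net energy cost is independent of the distance, while the number of destinations grows exponentially. Triplets are therefore mobile at every temperature.

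Two further steps turn this picture into Eq. (3). For the upper bounds, we assign each particle a "home" that caged groups cannot change. For the lower bounds, we show that mobile groups arriving from far away produce every local rearrangement needed to transport a regular particle.

**Discussion:** In all three regimes, the theorem confirms that the two exponents differ by one. It also shows that the asymptotic exponent there is an integer, so that a fitted noninteger value must be a crossover, as anticipated in Ref. [3]. Unlike the sequence of transitions predicted in Ref. [6], the sequence on this lattice ends at three. The free energy is analytic in $T$, so the transition at $T_1$ is purely kinetic.

Some questions remain open. We do not determine $\alpha$ at $T=T_1$. For $T_3\le T\le T_2$ we prove in general only $c\phi_s^3\le D_r\le C\phi_s^2$ and the corresponding bounds on $D_s$. The value of $T_3$ is not optimized.

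The theorem also does not cover the square lattice or soft disks. Loops give a single initiator additional moves [12], so our caging argument does not apply there. A straight string on the square lattice also creates two bonds per step, which suggests $T_1$ as an estimate for the onset of facilitation. That suggestion is heuristic.

**Conclusion:** Both power laws of partial swap hold on the Bethe lattice, with exponent $\alpha=1$, 2 and 3 in three temperature ranges. In each range, $\alpha$ is the size of the smallest mobile group of initiators. The onset of facilitation is given exactly by $3\rho^2=1$.

---

# Supplementary Information

## I. Conventions

Write $\phi=\phi_s$. Constants $c,C>0$ may depend on $T$, but not on $\phi$, time or any cutoff. The word "bounded" and the symbol $\asymp$ refer to such constants. Paths never backtrack.

A configuration $\omega$ lists the interactions between the occupants of all pairs of sites, and the sites that hold initiators. A finite permutation of the particles changes the weight under $\mu$ by $e^{-\beta\Delta E}$. If it creates $n$ bonds, it also breaks $n$. By independence,

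$$\langle e^{-\beta\Delta E/2}\rangle=\mathcal N(\beta/2)^n\,[\mathcal N(\beta/2)/\mathcal N(\beta)]^n=\rho^n.\tag{S1}$$

Construct the dynamics from unit-rate clocks on the bonds. Over a short time, ringing bonds form finite interacting clusters. The process is therefore well defined, and is the limit of processes with swaps restricted to a growing ball $\Lambda$. All these processes are reversible with respect to $\mu$. The rate $c_b$ of a bond $b$ holding an initiator lies in $[e^{-6\beta},1]$. We write $\omega^b$ for the swapped configuration and $\nabla_b$ for the change caused by the swap.

Since $\mu$ has the symmetries of the tree, in a sum of averages over two locations we may fix either one and sum over the other. This is the mass transport principle [13].

Fix a bond $e$. Let $K^r(t)$ and $K^s(t)$ count the regular particles and initiators lying on opposite sides of $e$ at times $0$ and $t$. There are two bonds per site, so

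$$(1-\phi)D_r=\lim_{t\to\infty}\frac{\langle K^r(t)\rangle}{2t},\qquad\phi D_s=\lim_{t\to\infty}\frac{\langle K^s(t)\rangle}{2t}.\tag{S2}$$

The limits exist by subadditivity.

## II. Groups of swap-initiators

A *group* consists of $m$ initiators on consecutive sites of a path. The *bulk energy* omits the bonds of its members. This omission changes Boltzmann ratios by a bounded factor.

### A. One initiator

Let an initiator move along $x_0,\dots,x_n$. The resulting configuration depends only on $x_n$. Let $W_n$ be the bulk Boltzmann ratio. The first displaced particle gains three new neighbors and each later one gains two. Hence $\langle\sqrt{W_n}\rangle=\rho^{2n+1}$.

### B. Two initiators

Take two initiators $A,B$ at any distance, joined by the path $[A,B]$. Define the *class* of every other particle as follows. If the particle lies on $[A,B]$, its class is its own site. Otherwise, its class is the neighboring site toward $[A,B]$.

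Each site $v$ is the class of exactly three particles, forming a set $P_v$. Swaps by $A$ or $B$ preserve all classes. Indeed, if $A$ steps from $x$ to $y$ toward $B$, the displaced particle has class $y$ before and after, and no other class changes. A step away from $B$ is the reverse of such a step.

Suppose the pair occupies adjacent sites $u,v$, and let $w,w'$ be other neighbors of $v$. Moving the particle at $w$ through $v$ to $u$ advances the pair to $(v,w)$. The three transfers

$$w\to u,\qquad w'\to w,\qquad u\to w'\tag{S3}$$

through $v$ exchange the particles at $w$ and $w'$. Nothing else changes, after a direct swap of $A$ and $B$ if needed.

For an adjacent pair, each $P_v$ occupies the neighbors of $v$ other than the neighbor $u$ in the direction of the pair's bond. A particle placed at $w$ touches all of $P_w$, however $P_w$ is arranged. The bulk Boltzmann weight therefore factorizes over $v$. Summing over the six placements $p$ of $P_v$ gives

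$$Z_v(u)=\sum_p\tau(p),\qquad\tau(p)=\exp\Big[-\beta\sum_{j\in P_v}\sum_{k\in P_{p(j)}}V_{jk}\Big].$$

For a pair advancing from $(x_0,x_1)$ to $(x_n,x_{n+1})$, define

$$W_n=\prod_{i=1}^n\frac{Z_{x_i}(x_{i+1})}{Z_{x_i}(x_{i-1})}.\tag{S4}$$

### C. Growth rates

For $m=1,2$, $\ln W_n$ is a sum of $n$ bounded terms. The $i$th term involves only particles within distance two of $x_i$. Deleting a bounded number of terms near a site thus splits a path, or a union of paths, into pieces with independent weights. Up to a bounded factor, each piece has the weight of a group started there. We call this operation *cutting*.

Cutting gives $\langle\sqrt{W_{n+n'}}\rangle\asymp\langle\sqrt{W_n}\rangle\langle\sqrt{W_{n'}}\rangle$. Hence

$$\lambda_m=3\lim_{n\to\infty}\langle\sqrt{W_n}\rangle^{1/n}$$

exists, and $\lambda_1$ agrees with Eq. (2).

For the pair, $W_n$ is at most the sum of the bulk Boltzmann ratios of the $6^n$ final placements. In each of them, the particle placed at $x_{i-1}$ meets at least two new neighbors from $P_{x_{i-1}}$. Equation (S1) gives

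$$\langle\sqrt{W_n}\rangle\le(6\rho^2)^n,\qquad\lambda_2\le18\rho^2.\tag{S5}$$

To compare $\lambda_2$ with $\lambda_1$, consider the plain advance, which moves the particle at $x_{i+1}$ to $x_{i-1}$ for each $i$. It maps each old placement $p$ to a new one $p'$. It creates $2n+1$ bonds, so its Boltzmann ratio obeys $\langle\sqrt{W_n^0}\rangle=\rho^{2n+1}$. Put

$$\Theta_i=\frac{\sqrt{Z_{x_i}(x_{i-1})\,Z_{x_i}(x_{i+1})}}{\sum_p\sqrt{\tau(p)\tau(p')}}.$$

By the Cauchy–Schwarz inequality, $\Theta_i>1$ almost surely. Given the classes, the old placements are independent, with probabilities $\tau(p)/Z_{x_i}(x_{i-1})$. Averaging over them shows that

$$\langle\sqrt{W_n}\rangle=\Big\langle\sqrt{W_n^0}\prod_i\Theta_i\Big\rangle.$$

Reweighting $\mu$ by $\sqrt{W_n^0}$ gives a product measure. Away from the ends of the path, $\ln\Theta_i$ has a common mean $\kappa(T)>0$ under this measure, and $\kappa$ is continuous. Jensen's inequality gives $\lambda_2\ge e^{\kappa}\lambda_1$. Therefore $\lambda_1<1<\lambda_2$ on some interval $(T_2,T_1)$.

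### D. Three initiators

Three initiators can realize every finite permutation. This is a case of the pebble motion theorem [14], and we include the argument.

Place the initiators on a connected set. Let particles $a,a'$ occupy adjacent sites $y,y'$, with $y$ nearer to the initiators. Let $v$ be the next site from $y$ toward them. Without touching $y$ or $y'$, bring the initiators to $v$ and two other neighbors of $v$.

Move $a$ and then $a'$ to those two neighbors. Then move $a$ to $y'$ and $a'$ to $y$. Restore the order of the initiators by direct swaps, and retrace the preparation. The net effect is the exchange of $a$ and $a'$.

Hence any two particles in one component of the complement of the initiators can be exchanged. Advancing the triplet far along a path puts any two given particles in one component. Finally, the initiators can be led to any sites in any order. This proves the claim.

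## III. Lower bounds on the diffusion coefficients

Let $m=3$, or let $m\in\{1,2\}$ with $\lambda_m>1$. We prove that $D_r\ge c\phi^m$ and $D_s\ge c\phi^{m-1}$.

### A. Variational reduction

We use a finite-volume form of the variational method for tracer diffusion [15]. Restrict swaps to $\Lambda$, and tag a particle of a given species at $x\in\Lambda$. States $(\omega,x)$ carry the measure $\mu$ times counting measure, restricted to that species. Let $-\mathcal A$ be the generator and put

$$\mathcal E(G)=(G,\mathcal AG)=\frac12\sum_{b\subset\Lambda}\sum_x\int c_b(\nabla_bG)^2d\mu .$$

Let $F$ indicate that $x$ lies on a chosen side of $e$. Put $G=(1+t\mathcal A)^{-1}F$, which takes values in $[0,1]$. Since $1-e^{-u}\ge u/(1+u)$ for $u\ge0$,

$$\langle K(t)\rangle_\Lambda=2\big(F,(1-e^{-t\mathcal A})F\big)\ge2t\,\mathcal E(G)+2\|G-F\|_2^2 .$$

Also $\|G-F\|_2^2\le t\,\mathcal E(F)\le t$. By Eq. (S2), it suffices to show for each fixed $t$ that

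$$\mathcal E(G)\ge c\phi^m\quad\text{for all sufficiently large }\Lambda.\tag{S6}$$

### B. Routes

A *block move* advances a group by $L$ sites along a path, keeping the order of its members. We define it and its weight $W$ as follows.

- For $m=1$, it consists of $L$ swaps, and $W=W_L$.
- For $m=2$, the pair advances $L$ steps and $W=W_L$. Each class it passes is given a new placement $p$ with probability $\tau(p)/Z_{x_i}(x_{i+1})$.
- For $m=3$, the group changes places with the three particles at its destination. Here $W$ is the bulk Boltzmann ratio, and $|\ln W|\le8\beta$ for every $L\ge6$.

By Sec. II, each block move consists of a number of swaps by the group that is bounded in terms of $L$. Cutting also applies for $m=3$, because $W$ involves only particles at or next to the two ends of the block.

Let $\Pi(\omega,\omega')$ be the probability of the outcome $\omega'$. Let $\mu^\circ$ be $\mu$ with the Boltzmann factors of the group's bonds removed. With bars denoting the reverse move, the definitions give

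$$\mu^\circ(d\omega)\,W\,\Pi=\mu^\circ(d\omega')\,\bar\Pi,\qquad\bar W=1/W.\tag{S7}$$

Thus $q=\min(1,W)$ satisfies detailed balance:

$$\mu^\circ(d\omega)\,q\,\Pi=\mu^\circ(d\omega')\,\bar q\,\bar\Pi.\tag{S8}$$

A *route* $\gamma$ is a path of $n$ blocks. Its weight $q_\gamma$ is the product of their $q$'s, and does not depend on the placements drawn. Put $a_n=3^{nL}\langle q_\gamma\rangle$. Cutting gives

$$a_na_{n'}/C\le a_{n+n'}\le Ca_na_{n'},$$

with $C$ independent of $L$. Hence $a_n\asymp\Gamma^n$ for some $\Gamma\ge a_1/C$.

We claim that $\Gamma>1$ for a suitable $L$. For $m=3$, this follows from $a_1\ge3^Le^{-8\beta}$.

For $m=1,2$, we have $|\ln W_n|\le Cn$. So some interval $[u,u+1]$ of values of $\ln W_n$ carries a fraction at least $c/n$ of $\langle\sqrt{W_n}\rangle$. By Eq. (S7), the law of $\ln W_n$ weighted by $\sqrt{W_n}$ is even, so $[-u-1,-u]$ carries the same fraction. The two intervals thus have probabilities at least $ce^{\mp u/2}\langle\sqrt{W_n}\rangle/n$. Take $L=2n$ and cut the block in the middle. Then

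$$a_1\ge c\,3^{2n}\langle\sqrt{W_n}\rangle^2/n^2\longrightarrow\infty,$$

because $\lambda_m>1$. Fix $L$ with $\Gamma>1$ from now on.

A *gate* is a position for a group together with an outward direction. Summing over the routes of $n$ blocks that leave a gate, define

$$M_n^{\rm out}=\Gamma^{-n}\sum_\gamma q_\gamma,\qquad M_n^{\rm in}=\Gamma^{-n}\sum_\gamma\phi^{-m}I_\gamma\,q_{\bar\gamma}.$$

Here $I_\gamma$ indicates that the far end holds $m$ initiators, and $\bar\gamma$ is the route traversed inward. Both sums have mean $\asymp1$.

We bound their second moments as in percolation on trees [16]. For two routes sharing exactly $j$ blocks, use $q\le1$ on one copy of the shared part, and cut. All such pairs together contribute at most

$$C\Gamma^{-2n}a_j\,a_{n-j}^2\le C\Gamma^{-j}.$$

For $M^{\rm in}_n$, pairs with overlapping far ends add at most $C\phi^{-m}\Gamma^{-n}$. Hence

$$\langle(M_n^{\rm out})^2\rangle\le C,\qquad\langle(M_n^{\rm in})^2\rangle\le C\ \text{ if }\ \Gamma^n\ge\phi^{-m}.\tag{S9}$$

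We also need a lower tail bound. Take $N$ with $\Gamma^{N/2}\ge\phi^{-m}$, and let $j\le N/2$. For each of the $3^{jL}$ group positions $\xi$ lying $j$ blocks out,

$$M_N\ge e^{-C(j+1)}M_{N-j}(\xi).$$

After cutting, the sums on the right are independent. By Eq. (S9) and the Paley–Zygmund inequality, each exceeds $c$ with probability at least $c$. Thus, for either type of sum,

$$\Pr\big[M_N<e^{-C(j+1)}\big]\le\exp(-c\,3^{jL}).\tag{S10}$$

### C. Cost of a protocol

A *protocol* has at most four gates, facing into disjoint branches from a bounded central region. Some gates hold groups. A fixed sequence of passages is then performed. In each passage, one group moves through the central region to a vacant gate or back to its own.

Now attach a route of $N$ blocks to every gate. Keep each group at the far end of its gate's route, except when it is brought in for a passage. Whenever a route is reused, it is retraced exactly, including the placements.

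Draw the initial configuration from $\mu$. Weight each route by its term in $M_N^{\rm in}$ if its gate is initially occupied, and by its term in $M_N^{\rm out}$ otherwise. Draw placements using $\Pi$. Call the resulting measure on histories $Q$. Up to bounded factors, the total weight of an initial configuration is

$$\psi(\omega)=\prod_{\rm gates}M_N.$$

Consider a moment when the moving group is at position $\xi$, which is $j$ blocks from its gate. Apply Eq. (S8) block by block to express all weights in terms of the current configuration. Group bonds and central moves contribute only bounded factors. Sum over all routes and placements consistent with $\xi$. The current configuration then has a density $f_\xi$ with respect to $\mu$ satisfying

$$f_\xi\le C\phi^{-m}I_\xi\,\Gamma^{-j}q_{\xi\to{\rm gate}}\,M^{\rm out}_{N-j}(\xi)\prod_{\text{other gates}}M_N .$$

Here $I_\xi$ indicates that $\xi$ holds initiators. Each other gate contributes $M^{\rm in}_N$ if it currently has a group, and $M^{\rm out}_N$ if not.

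After cutting, these factors are independent. Using $q^2\le q$ and Eq. (S9),

$$\sum_{\xi\text{ at level }j}\langle f_\xi^2\rangle\le C\phi^{-m}\Gamma^{-2j}a_j\le C\phi^{-m}\Gamma^{-j}.\tag{S11}$$

The next block move or passage is one of boundedly many sequences of swaps. Each sequence has bounded length, stays near $\xi$, and uses rates of at least $e^{-6\beta}$. Each bond is near boundedly many positions $\xi$.

Telescope $G$ along the history, apply the Cauchy–Schwarz inequality, and sum Eq. (S11) over $j$. This gives

$$\int|G({\rm end})-G({\rm start})|\,dQ\le C(\mathcal E_*/\phi^m)^{1/2}.\tag{S12}$$

Here $\mathcal E_*$ is the part of $\mathcal E(G)$ from the sites visited by the tagged particle. The estimate applies if the tagged particle belongs to the only group, or if it is regular and stays in the central region.

### D. Swap-initiators

Use two gates on opposite sides of $e$. A single passage carries one group, which contains the tagged particle, from one gate to the other. Then $F$ changes by one, and $Q$ has total mass $\asymp1$.

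At either end of the history, Eq. (S11) with $j=N$ gives

$$\int|G-F|\,dQ\le C(t\,\phi^{-m}\Gamma^{-N})^{1/2}.$$

Choose $N$ to make this small, and take $\Lambda$ to contain all routes. Equation (S12) then yields Eq. (S6).

### E. Regular particles

We first construct protocols whose entire effect is a local permutation. Place the gates far enough away that the tagged particle cannot reach them.

For $m=2,3$, bring a group to a site $v$, perform the exchange (S3), and retrace. This transposes two neighbors of $v$. Such transpositions generate all finite permutations of either sublattice.

For $m=1$, put gates in the four branches at $v$, with initiators at gates 1 and 3. A passage $i\to j$ pushes the particle at $v$ into branch $i$ and pulls the first particle of branch $j$ onto $v$. The passages

$$1\to2,\qquad3\to1,\qquad2\to3$$

therefore exchange the particle at $v$ with its neighbor in branch 2. They also exchange the two initiators, and restore everything else.

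Repeat with branch 4 in place of branch 2. The initiators are now restored, leaving a 3-cycle on $v$ and two of its neighbors. Such cycles generate all finite even permutations.

In each case, retracing the routes restores them exactly. Let $\sigma$ be one of these local permutations, at bounded distance from the tagged site $x$. Put

$$H=|G(\sigma\omega,\sigma x)-G(\omega,x)|\le1.$$

Equation (S12) gives $\langle\psi H\rangle\le C(\mathcal E_x/\phi^m)^{1/2}$, where $\mathcal E_x$ is the part of $\mathcal E(G)$ with the tagged particle at bounded distance from $x$.

By Eq. (S10), there are numbers $\epsilon_N>0$ with $\Pr[\psi<\epsilon_N]\to0$ and $\langle\psi^{-1}1_{\psi\ge\epsilon_N}\rangle\le C$. The Cauchy–Schwarz inequality now gives

$$\langle H\rangle\le C(\mathcal E_x/\phi^m)^{1/4}+o_N(1).\tag{S13}$$

Fix an even $\ell$ with $3^{\ell/4}>e^{12\beta}$. Define a *jump* from $x$ to a site $y$ at distance $\ell$ as a 3-cycle on $x$, $y$ and a further site at distance two from $y$. It is a product of boundedly many of the permutations above, so it also obeys Eq. (S13). A jump changes the energy by at most 12.

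Start the tagged particle at an end of $e$. Choose a uniformly random ray into one side of $e$, and make $J$ jumps along it. Do the same for the other side, from the same initial state.

After $j$ jumps, each site has probability at most $C3^{-j\ell}$. The configuration has density at most $e^{12\beta j}$ with respect to $\mu$. At the final sites, the mean of $|G-F|$ is therefore at most $Ce^{12\beta J}3^{-J\ell/2}\sqrt t$, which vanishes as $J\to\infty$.

The values of $F$ at the two final sites differ by one. Telescoping and using Eq. (S13),

$$\begin{aligned}1-\phi&\le C\sum_{j<J}e^{12\beta j}3^{-j\ell}\sum_{|x|=j\ell}(\mathcal E_x/\phi^m)^{1/4}+o(1)\\&\le C\,(\mathcal E(G)/\phi^m)^{1/4}\sum_{j\ge0}\big(e^{12\beta}3^{-\ell/4}\big)^j+o(1).\end{aligned}$$

The second line uses Hölder's inequality and $\sum_x\mathcal E_x\le C\mathcal E(G)$. We choose $J$, then $N$, then $\Lambda$ large to make the error small. The series converges, which proves Eq. (S6).

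## IV. Upper bounds on the diffusion coefficients

### A. Homes

For a signed measure $u$ of total mass zero on the sites, let

$$\|u\|=\sum_e|u(\text{one side of }e)|,$$

so that $\|\delta_x-\delta_y\|=d(x,y)$. Assign to each particle $k$, at position $X_k$, a signed measure $h_k$ of mass one. Suppose that the rule respects the lattice symmetries and that $\langle\|h_k-\delta_{X_k}\|\rangle<\infty$. Then, for any fixed bond $b$,

$$(1-\phi)D_r+\phi D_s\le\frac12\Big\langle c_b\sum_k\|\nabla_bh_k\|\Big\rangle.\tag{S14}$$

To see this, work first in $\Lambda$. Compare the indicator that $k$ is on one side of $e$ with the mass of $h_k$ on that side. The triangle inequality bounds $K^r+K^s$ by the discrepancies at times $0$ and $t$, plus the changes in these masses at all swaps.

By stationarity and mass transport, the discrepancies have finite mean independent of $t$. The changes have mean at most $t\langle c_b\sum_k\|\nabla_bh_k\|\rangle$. Let $\Lambda$ grow and use Eq. (S2).

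The choice $h_k=\delta_{X_k}$ bounds Eq. (S14) by $C\phi$. This is the upper bound with $\alpha=1$.

### B. Caged single initiators

Let $T<T_1$. For an initiator $A$, let $r_A^*$ be the greatest length of a path from $A$ with $W\ge e^{-16\beta}$. Markov's inequality gives

$$\Pr[r_A^*\ge n]\le C\lambda_1^n.\tag{S15}$$

So there is almost surely a unique destination $\eta_A$ that minimizes the bulk energy. Its distance from $A$ is the *radius* $r_A\le r_A^*$.

Let $Y_k^A$ be the position of $k$ after $A$ is moved to $\eta_A$. It is unchanged by swaps of $A$. Put

$$u_k^A=\delta_{Y_k^A}-\delta_{X_k},\qquad h_k=\delta_{X_k}+\sum_Au_k^A,$$

where the sum is over initiators. Note that $\sum_k\|u_k^A\|=2r_A$. If $A$ swaps across $b$, then

$$\nabla_bh_k=\sum_{B\ne A}\nabla_bu_k^B .$$

The term for $B$ vanishes unless $b$ is within distance one of the minimizing path of $B$ in $\omega$ or in $\omega^b$. Otherwise both paths have the same weights in both configurations, so they coincide.

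A swap not involving $B$ changes any $\ln W$ by at most $16\beta$. A swap involving $B$ changes $r_B$ by one. In either case,

$$\sum_k\|\nabla_bu_k^B\|\le C(1+r_B^*).$$

By reversibility, the cases of $\omega$ and $\omega^b$ give equal contributions. At most $C(1+r_B)$ bonds are near the path. The two distinct initiators supply a factor $\phi^2$.

Mass transport therefore bounds Eq. (S14) by $C\phi^2\langle(1+r_B^*)^2\rangle$, which is finite by Eq. (S15). This is the upper bound with $\alpha=2$.

### C. Caged pairs

Let $\lambda=18\rho^2$, which tends to zero with $T$.

For any two initiators $A,B$, their classes assign to every bond the weight $\prod_vZ_v$ of the pair placed on it. Ratios of these weights are finite products. Let $\eta_{AB}$ be the bond of greatest weight, and let the *radius* $r_{AB}$ be its distance from $[A,B]$.

Along a path leaving $[A,B]$, the weight ratio is that of Eq. (S4), up to a bounded factor. Equation (S5) thus gives

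$$\Pr[r_{AB}\ge n]\le C\,(1+d(A,B))\,\lambda^n,\tag{S16}$$

and shows that the maximum exists. It is almost surely unique, since each ratio is a nonconstant analytic function of the interactions.

Let $\zeta_k^{AB}$ be the class of $k$. For $k=A,B$, set $\zeta_k^{AB}=\eta_{AB}$, with its unit mass split equally between the ends of that bond. Both $\zeta_k^{AB}$ and $\eta_{AB}$ are unchanged by swaps of $A$ and $B$. Define

$$w_k^{AB}=\delta_{\zeta_k^{AB}}-\delta_{X_k}-u_k^A-u_k^B,\qquad s=\max\{d(\eta_A,\eta_B),\ d(\zeta_k^{AB},\eta_{AB})\}.$$

Introduce a cutoff $s_0$. Put $\chi_k^{AB}=1$ if $s\le s_0$ and every other initiator $A'$ has $d(\eta_{A'},\eta_{AB})>3s$. Otherwise put $\chi_k^{AB}=0$. Take

$$h_k=\delta_{X_k}+\sum_Au_k^A+\sum_{\{A,B\}}\chi_k^{AB}w_k^{AB}.$$

When $A$ swaps across $b$, both $\delta_{X_k}+u_k^A$ and $u_k^B+w_k^{AB}$ are unchanged. Hence

$$\nabla_bh_k=-\sum_{B\ne A}\nabla_b\big[(1-\chi_k^{AB})w_k^{AB}\big]+\sum_{\{B,B'\}\not\ni A}\nabla_b\big[\chi_k^{BB'}w_k^{BB'}\big].\tag{S17}$$

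For a given term, let $R$ be one plus the largest radius, in $\omega$ or $\omega^b$, of its pair and of the initiators named below. Let $\Delta$ be the diameter of the set formed by the pair and $k$. In what follows, $O(\cdot)$ involves only absolute constants. The triangle inequality gives

$$s\le\Delta+O(R),\qquad\Delta\le2s+O(R),\qquad\|w\|=O(\Delta+R).\tag{S18}$$

The uniqueness argument of Sec. IV B gives two locality properties. The swap changes $\eta_B$ or $u^B$ only if $b$ is within $O(R)$ of $B$. It changes $\eta_{BB'}$ only if $b$ is within $O(R)$ of $[B,B']$.

*First sum in Eq. (S17).* A nonzero term requires one of the following.

1. The quantity $w_k^{AB}$ changes. Then $u_k^B$ changes, so both $k$ and $b$ are within $O(R)$ of $B$.
2. The size $s$ changes. Only $\eta_B$ can cause this, so $d(A,B)=O(R)$. The larger value of $s$ then equals $d(\eta_A,\eta_B)=O(R)$.
3. The size $s$ is unchanged and some $d(\eta_{A'},\eta_{AB})$ crosses $3s$. Then $A'$ is within $O(R)$ of $b$. So $3s\le d(A,B)+O(R)\le s+O(R)$.

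In every case, $\Delta$ and $s$ are $O(R)$. Moreover $\chi_k^{AB}=0$ before or after the swap. Therefore either $s_0=O(R)$, or a third initiator lies within $O(R)$ of $b$.

*Second sum.* A nonzero term has $\chi_k^{BB'}=1$ before or after the swap. In that configuration, $s\le s_0$ and $d(\eta_A,\eta_{BB'})>3s$. There are two possibilities.

1. One of $w_k^{BB'}$, $s$ and $\eta_{BB'}$ changes. Then $b$ is within $O(R)$ of the subtree spanned by $k,B,B'$. Thus $3s\le\Delta+O(R)\le2s+O(R)$, and all these particles lie within $O(R)$ of $b$.
2. Some $d(\eta_{A'},\eta_{BB'})$ crosses $3s$. Since $\eta_A$ is unchanged, $A'$ is a fourth initiator. All the particles involved lie within $O(s_0+R)$ of $b$.

We now sum over $R=n$. There is an absolute constant $C_1>1$ such that the particles can be placed in at most $C_1^n$ ways, or $C_1^{n+s_0}$ ways in the case of four initiators. We enlarge $C_1$ to absorb polynomial factors.

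For each choice of sites, Eqs. (S15) and (S16) supply a factor $C\lambda^n$. They apply also to $\omega^b$, whose law has bounded density. The radii depend only on the interactions, so each distinct initiator supplies an independent factor $\phi$. With another absolute constant $C_0$, Eq. (S14) is at most

$$C\Big[\phi^2\sum_{n\ge s_0/C_0}(C_1\lambda)^n+\big(\phi^3+\phi^4C_1^{s_0}\big)\sum_{n\ge0}(C_1\lambda)^n\Big].$$

The same counting, with Eq. (S18), shows that $\langle\|h_k-\delta_{X_k}\|\rangle$ is finite.

Choose $s_0$ so that $C_1^{s_0}=1/\phi$. Choose $T_3$ so that $\lambda\le C_1^{-1-C_0}$ for $T<T_3$. Then $(C_1\lambda)^{s_0/C_0}\le\phi$, and the whole expression is at most $C\phi^3$. This is the upper bound with $\alpha=3$.

Together with the lower bounds of Sec. III and the interval $(T_2,T_1)$ found in Sec. II C, the three upper bounds prove the theorem. ∎
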